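\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Volume and capacity estimates under a spectral Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pogorelov and Castillon, a complete surface has quadratic area growth if the operator $-\gamma\Delta+K$ is nonnegative for some $\gamma<4$. We determine the dimensions in which this extends to manifolds satisfying the Euclidean Sobolev inequality, with $K$ replaced by the lowest Ricci eigenvalue. In dimension three the volume growth is cubic for all $\gamma<2$, and this range is optimal. In each dimension $n\geq4$ the growth can be exponential, however small $\gamma$ is. The three-dimensional result comes from a linear bound for the capacity of geodesic balls, which needs no Sobolev inequality and is proved by means of a nonlinear Green's function. It applies to stable minimal hypersurfaces in four-manifolds of nonnegative sectional curvature.
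\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of geodesic balls in a complete manifold whose Ricci curvature is nonnegative only in a spectral sense. Let $M$ be a complete connected $n$-dimensional manifold and let $\rho(x)$ be the lowest eigenvalue of its Ricci tensor at $x$. For a constant $\gamma>0$, the condition we consider is
\begin{equation}\label{S}
\int_M\left(\gamma|\nabla\phi|^2+\rho\,\phi^2\right)\geq0
\end{equation}
for all $\phi\in C_0^\infty(M)$. On a noncompact manifold it holds if and only if the equation
\begin{equation}\label{U}
\gamma\Delta u=\rho\,u
\end{equation}
has a positive $C^2$ solution \cite{FS}. In particular, it passes to covering spaces. By the Gauss equation, a two-sided stable minimal hypersurface in a manifold of nonnegative sectional curvature satisfies (\ref{S}) with $\gamma=\frac{n-1}{n}$.

We write $B_p(R)$ for the geodesic ball of radius $R$ centered at $p$ and $V_p(R)$ for its volume. For surfaces, the following result goes back to Pogorelov \cite{P} and was proved in the optimal range by Castillon \cite{Cas}; see also \cite{CM}.

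\begin{theorem}[Pogorelov, Castillon]\label{i1}
If a complete surface satisfies (\ref{S}) with $\gamma<4$, then $V_p(R)\leq C(\gamma)R^2$ for all $p$ and $R$.
\end{theorem}

The problem of finding a higher dimensional version of this theorem was taken up by Carron \cite{Ca1,Ca2}. Motivated by minimal hypersurfaces in Euclidean space, he considered manifolds of dimension $n\geq 3$ that satisfy the Sobolev inequality
\begin{equation}\label{Sob}
\left(\int_M|\phi|^{\frac{2n}{n-2}}\right)^{\frac{n-2}{n}}\leq C_S\int_M|\nabla\phi|^2
\end{equation}
for all $\phi\in C_0^\infty(M)$. He proved that $V_p(R)\leq CR^n$ if, for some $\gamma<\frac1{n-2}$, the equation $\gamma\Delta u=\min\{\rho,0\}\,u$ has a solution lying between two positive constants. Inequality (\ref{S}) gives no such control on $u$. To the best of our knowledge, it has remained open whether (\ref{S}) and (\ref{Sob}) alone imply Euclidean volume growth.

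Much has since been learned about condition (\ref{S}). Antonelli and Xu \cite{AX} proved a sharp volume bound for closed manifolds with a positive spectral Ricci bound. A sharp splitting theorem was established in \cite{APX,CMMR}. Recently, Cabr\'e, Catino, Mari, Mastrolia and Roncoroni \cite{CCMMR} obtained a sharp pointwise gradient estimate for the Green's function. For stable minimal hypersurfaces in $\mathbb{R}^4$, cubic volume growth was derived by Chodosh and Li \cite{CL2}, but their argument uses a conformal change by the Euclidean distance and is not intrinsic.

Our first goal is to solve the problem in dimension three.

\begin{theorem}\label{i2}
Let $M$ be a complete three-dimensional manifold satisfying (\ref{S}) with $\gamma<2$ and the Sobolev inequality (\ref{Sob}). Then
\begin{equation*}
V_p(R)\leq\left(\frac{16\pi\,C_S}{2-\gamma}\right)^3R^3
\end{equation*}
for all $p\in M$ and $R>0$.
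\end{theorem}

The range of $\gamma$ is optimal, as $\mathbb{H}^3$ satisfies (\ref{Sob}) and satisfies (\ref{S}) with $\gamma=2$. The theorem is a consequence of an estimate that requires nothing beyond (\ref{S}). For a bounded set $E$, let $\Capa(E)$ be the infimum of $\int_M|\nabla f|^2$ over all compactly supported Lipschitz functions $f$ with $f\geq1$ on $E$.

\begin{theorem}\label{i3}
Let $M$ be a complete three-dimensional manifold satisfying (\ref{S}), and let $p\in M$.
\begin{itemize}
\item If $\gamma<2$, then for all $R>0$,
\begin{equation*}
\Capa(B_p(R))\leq\frac{16\pi}{2-\gamma}\,R.
\end{equation*}
\item If $\gamma\leq\frac43$, then
\begin{equation*}
\liminf_{R\to\infty}\frac{\Capa(B_p(R))}{R}\leq\frac{16\pi}{4-\gamma},
\end{equation*}
and this constant is the best possible.
\end{itemize}
\end{theorem}

\begin{corollary}\label{i4}
Let $\Sigma$ be a complete two-sided stable minimal hypersurface in a complete four-manifold $N$ of nonnegative sectional curvature. Then the intrinsic balls of $\Sigma$ satisfy $\Capa(B_p(R))\leq12\pi R$. If moreover $\Sigma$ is embedded and $N$ has asymptotic volume ratio $\theta>0$, then
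\begin{equation*}
V_p(R)\leq C\,\theta^{-2}R^3
\end{equation*}
for an absolute constant $C$.
\end{corollary}

No upper curvature bound is imposed on $N$. We note that, by an example of Hong and Wang \cite{HW}, a complete stable minimal hypersurface in a positively curved four-manifold can be nonparabolic and not totally geodesic.

Let us describe the method. Theorem \ref{i1} is proved by testing (\ref{S}) with a function of the distance and using Fiala's inequality for the length of geodesic circles. There is an analogous formula in dimension three (see for instance \cite{Z}). The area $A(r)$ of a geodesic sphere not meeting the cut locus satisfies
\begin{equation}\label{F}
A''(r)\leq8\pi-\int_{\partial B_p(r)}\left(S-\Ric(\nabla r,\nabla r)\right),
\end{equation}
where $S$ is the scalar curvature. Unlike Fiala's inequality, however, (\ref{F}) fails beyond the cut locus. In the cubic flat torus, for example, $\partial B_p(r)$ becomes a small octahedron as $r$ approaches the diameter, and $A''(r)$ tends to $24\sqrt3>8\pi$.

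Munteanu, Sung and Wang \cite{MSW} showed how to dispense with Fiala's inequality when estimating the bottom spectrum of a stable minimal hypersurface. They replace the distance by the Green's function $G$, use $|\nabla G|^{1/2}$ times a cut-off as the test function, and absorb the resulting terms by the Bochner formula. This idea is our starting point. The Green's function itself does not serve our purpose, since there is no a priori relation between its level sets and geodesic balls. We use instead the solution of
\begin{equation}\label{E}
\dv\left(\left(1+|\nabla v|^{q-2}\right)\nabla v\right)=0
\end{equation}
with a pole at $p$, and let $q\to\infty$. The higher order term forces the limit to be $1$-Lipschitz, so that its sublevel sets contain geodesic balls. The Laplacian term keeps the solution smooth and, more importantly, retains control of the Dirichlet energy where $|\nabla v|$ is small. The test function $|\nabla v|^{1/2}\phi(v)$ then yields a substitute for (\ref{F}), to which Pogorelov's choice of $\phi$ applies. As in \cite{MSW}, the sharp constant comes from a test function spread over a logarithmic range of scales.

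The combination of the Bochner and Gauss--Bonnet formulas on level sets is due to Stern \cite{St}. It was developed for Green's functions in \cite{MW,AMO} and for $q$-harmonic functions in \cite{AMMO}, and it was coupled with the stability inequality in \cite{CL1}. The passage $q\to\infty$ is a standard device \cite{BDM}.

Our second goal is to show that dimension three is the last in which such a theorem holds.

\begin{theorem}\label{i5}
For each $n\geq4$ and each $\gamma>0$ there is a complete conformally flat metric on $\mathbb{R}^n$ which satisfies (\ref{S}) and (\ref{Sob}) and has at least exponential volume growth.
\end{theorem}

Thus the boundedness assumption in Carron's theorem can be removed for $n=3$, but for no $n\geq4$. We do not know whether the Sobolev inequality can be dropped from Theorem \ref{i2}, nor what the best asymptotic constant in Theorem \ref{i3} is for $\frac43<\gamma<2$.

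Theorem \ref{i3} is proved in Section 2. Section 3 contains the proofs of Theorem \ref{i2}, Corollary \ref{i4} and Theorem \ref{i5}.

\section{Capacity estimates}

In this section we prove Theorem \ref{i3}. Through Lemma \ref{L3}, we assume that $M$ is a complete, simply connected three-dimensional manifold with exactly one end, satisfying (\ref{S}) with $0<\gamma<2$. The general case will be reduced to this one.

Fix $p\in M$ and $T>0$, and let $r(x)=d(p,x)$. Choose a smooth bounded connected domain $\Omega$ containing $\overline{B_p(T+1)}$. After adding the bounded components of its complement, we may assume that $M\setminus\Omega$ is connected. Let $q\geq6$ be an even integer so large that $\varepsilon=1/q$ is less than the injectivity radius at $p$, and put
\begin{equation*}
D=\Omega\setminus\overline{B_p(\varepsilon)}.
\end{equation*}
Let $v=v_q$ be the minimizer of the strictly convex functional
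\begin{equation*}
\mathcal{E}(v)=\int_D\left(\frac12|\nabla v|^2+\frac1q|\nabla v|^q\right)
\end{equation*}
among functions in $W^{1,q}(D)$ equal to $0$ on $\partial B_p(\varepsilon)$ and to $T$ on $\partial\Omega$. We extend $v$ by $0$ on $B_p(\varepsilon)$ and by $T$ outside $\Omega$. Set
\begin{equation*}
s=|\nabla v|,\qquad\sigma(s)=s+s^{q-1},\qquad\kappa=\frac{s\,\sigma'(s)}{\sigma(s)}=\frac{1+(q-1)s^{q-2}}{1+s^{q-2}}.
\end{equation*}
Note that $1\leq\kappa\leq q$ and that $\kappa\to1$ as $s\to0$.

\begin{lemma}\label{L1}
The function $v$ is smooth on $\overline D$, with $0<v<T$ in $D$ and $s>0$ on $\partial D$. For each regular value $t\in(0,T)$, the level set $l(t)=\{v=t\}$ is a closed connected surface. Moreover,
\begin{equation}\label{a1}
\int_D s^q\leq q\,\mathrm{Vol}(\Omega)\qquad\text{and}\qquad\int_{\partial B_p(\varepsilon)}\left(s+s^2\right)\leq\frac{C}{q^2},
\end{equation}
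where $C$ is independent of $q$.
\end{lemma}

\begin{proof}
By truncation, $0\leq v\leq T$, and $v$ is a weak solution of (\ref{E}). The eigenvalues of the linearization of (\ref{E}) are comparable to $(1+|\nabla v|)^{q-2}$. Bounded weak solutions of such equations, on a smooth domain and with smooth Dirichlet data, are $C^{1,\alpha}$ up to the boundary \cite[Theorem 1]{Li}. Since $q$ is even and the equation is nondegenerate, Schauder theory gives $v\in C^\infty(\overline D)$. Regarding (\ref{E}) as a linear equation for $v$, we get $0<v<T$ in $D$ from the strong maximum principle, and $s>0$ on $\partial D$ from the Hopf lemma.

By the maximum principle, each component of $\{v<t\}$ meets $\overline{B_p(\varepsilon)}$ and each component of $\{v>t\}$ meets $M\setminus\Omega$. So $M\setminus l(t)$ has exactly two components. As $M$ is simply connected, each component of $l(t)$ separates $M$. If there were two of them, $M\setminus l(t)$ would have at least three components. Hence $l(t)$ is connected.

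Comparison with $\min\{r-\varepsilon,T\}$ gives $\mathcal{E}(v)\leq\mathrm{Vol}(\Omega)$. Multiplying (\ref{E}) by $T-v$ and integrating by parts, we find
\begin{equation*}
T\int_{\partial B_p(\varepsilon)}\sigma(s)=\int_D\left(s^2+s^q\right)\leq q\,\mathrm{Vol}(\Omega).
\end{equation*}
This contains the first estimate in (\ref{a1}). The area $a_q$ of $\partial B_p(\varepsilon)$ is comparable to $q^{-2}$. So for $j=1,2$, H\"older's inequality gives
\begin{equation*}
\int_{\partial B_p(\varepsilon)}s^j\leq a_q\left(\frac{q\,\mathrm{Vol}(\Omega)}{T\,a_q}\right)^{\frac{j}{q-1}}\leq\frac{C}{q^2}.\qedhere
\end{equation*}
\end{proof}

On the set $\{s>0\}$, let $\nu=\nabla v/s$. We denote by $h$, $H=\dv\nu$ and $K$ the second fundamental form, the mean curvature and the Gauss curvature of the level sets, and write $\nabla s=\nabla^\top s+s_\nu\,\nu$. Equation (\ref{E}) says that $\dv(\sigma(s)\nu)=0$, that is,
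\begin{equation}\label{a2}
sH=-\kappa\,s_\nu.
\end{equation}
Integrals involving $\nu$ or $1/s$ are taken over $D\cap\{s>0\}$. For a function $\phi$ on $[0,T]$, we abbreviate $\phi(v)$, $\phi'(v)$, \dots\ to $\phi$, $\phi'$, \dots\ in integrals over $D$.

\begin{lemma}\label{L2}
The function $|\nabla s|^2/s$ is integrable. For any $\phi\in C^2[0,T]$ with $\phi(T)=0$,
\begin{equation}\label{a3}
\int_D\left(2\rho s+\frac{|\nabla s|^2}{s}\right)\phi^2+\int_D(\phi^2)'\,\kappa\,s\,s_\nu
\leq8\pi\int_0^T\phi^2dt+\phi^2(0)\int_{\partial B_p(\varepsilon)}sH.
\end{equation}
\end{lemma}

\begin{proof}
On $\{s>0\}$ consider the vector field $X=\nabla s-(\Delta v)\nu$. Since $\Delta v=s_\nu+sH$, we have by (\ref{a2})
\begin{equation*}
X=\nabla^\top s-sH\nu=\nabla^\top s+\kappa s_\nu\nu.
\end{equation*}
In particular, $X$ is bounded and $\langle X,\nabla s\rangle\geq0$. The Bochner formula and the identity $|\nabla^2v|^2=s^2|h|^2+2|\nabla^\top s|^2+s_\nu^2$ give
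\begin{equation*}
\Delta s=s|h|^2+\frac{|\nabla^\top s|^2}{s}+\langle\nabla\Delta v,\nu\rangle+s\,\Ric(\nu,\nu).
\end{equation*}
Subtracting $\dv((\Delta v)\nu)=\langle\nabla\Delta v,\nu\rangle+H(s_\nu+sH)$ and using (\ref{a2}), we get
\begin{equation}\label{a4}
\dv X=s\left(|h|^2-H^2+\Ric(\nu,\nu)\right)+\frac{|\nabla^\top s|^2+\kappa s_\nu^2}{s}.
\end{equation}
By the Gauss equation $2K=S-2\Ric(\nu,\nu)+H^2-|h|^2$, this may also be written as
\begin{equation}\label{a5}
\dv X=s\left(S-\Ric(\nu,\nu)-2K\right)+\frac{|\nabla^\top s|^2+\kappa s_\nu^2}{s}.
\end{equation}

We first deal with the critical points. Choose $s_0>0$ such that $\kappa\leq\frac32$ for $s\leq s_0$. Since $|h|^2\geq\frac12H^2$, it follows from (\ref{a4}) and (\ref{a2}) that on $\{0<s\leq s_0\}$,
\begin{equation*}
\dv X\geq\rho s+\frac{|\nabla^\top s|^2}{s}+\left(\kappa-\frac{\kappa^2}{2}\right)\frac{s_\nu^2}{s}\geq\rho s+\frac38\,\frac{|\nabla s|^2}{s}.
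\end{equation*}
All terms are bounded on the compact set $\{s\geq s_0\}$. Therefore, for a constant $C_q$,
\begin{equation}\label{a6}
\dv X\geq\frac38\,\frac{|\nabla s|^2}{s}-C_q\qquad\text{on }\{s>0\}.
\end{equation}
Let $\chi_j$ be an increasing sequence of smooth nondecreasing functions, with $\chi_j=0$ near $0$ and $\chi_j=1$ on $[1/j,\infty)$. Let $\zeta\in C^1(\overline D)$ be nonnegative, and let $\mathbf{n}$ be the outer unit normal of $D$. Apply the divergence theorem to $\zeta\chi_j(s)X$. As $\chi_j'(s)\langle X,\nabla s\rangle\geq0$, for $j$ large we obtain
\begin{equation}\label{a7}
\int_D\zeta\,\chi_j(s)\dv X\leq-\int_D\chi_j(s)\langle X,\nabla\zeta\rangle+\int_{\partial D}\zeta\,\langle X,\mathbf{n}\rangle.
\end{equation}
Take $\zeta=1$. By (\ref{a6}) and monotone convergence, $\dv X$ and $|\nabla s|^2/s$ are integrable. Then so is $sK$, by (\ref{a5}).

Now take $\zeta=\phi^2(v)$ in (\ref{a7}) and let $j\to\infty$. Since $\phi(T)=0$ and $\mathbf{n}=-\nu$ on $\partial B_p(\varepsilon)$,
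\begin{equation}\label{a8}
\int_D\phi^2\dv X\leq-\int_D(\phi^2)'\,\kappa\,s\,s_\nu+\phi^2(0)\int_{\partial B_p(\varepsilon)}sH.
\end{equation}
By the co-area formula, Sard's theorem, Lemma \ref{L1} and the Gauss--Bonnet formula,
\begin{equation}\label{a9}
2\int_D sK\phi^2=2\int_0^T\phi^2(t)\int_{l(t)}K\,dA\,dt\leq8\pi\int_0^T\phi^2dt.
\end{equation}
Finally, $S-\Ric(\nu,\nu)$ is the trace of $\Ric$ on the tangent plane of the level set, so it is at least $2\rho$. Since $\kappa\geq1$, inequality (\ref{a3}) follows from (\ref{a5}), (\ref{a8}) and (\ref{a9}).
\end{proof}

The next lemma is our substitute for the integrated form of (\ref{F}).

\begin{lemma}\label{L3}
For each $T>0$ there is a $1$-Lipschitz function $v:M\to[0,T]$, with $v(p)=0$ and $v=T$ outside a compact set, having the following property. If $\phi\in C^2[0,T]$ satisfies $\phi(T)=0$ and $(\phi^2)''\geq2\gamma(\phi')^2$, then
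\begin{equation}\label{key}
\int_MW(v)\,|\nabla v|^2\leq8\pi\int_0^T\phi^2dt,
\end{equation}
where
\begin{equation*}
W=\min\left\{(\phi^2)''-2\gamma(\phi')^2,\ (2-\gamma)(\phi^2)''\right\}.
\end{equation*}
\end{lemma}

\begin{proof}
We work first with $v=v_q$, and write $o(1)$ for terms tending to zero as $q\to\infty$. Since $H\leq Cq$ on $\partial B_p(\varepsilon)$, the boundary term in (\ref{a3}) is $o(1)$ by (\ref{a1}).

Let $u>0$ solve (\ref{U}). For a Lipschitz function $\psi$ on $\overline D$ vanishing on $\partial\Omega$, multiply (\ref{U}) by $\psi^2/u$ and integrate by parts to get
\begin{equation*}
\int_D\rho\,\psi^2\geq-\gamma\int_D|\nabla\psi|^2-\gamma\int_{\partial B_p(\varepsilon)}\psi^2\,|\nabla\ln u|.
\end{equation*}
Take $\psi=(s+\delta)^{1/2}\phi(v)$ and let $\delta\to0$. This is justified because $|\nabla s|^2/s$ is integrable and $\nabla s=0$ almost everywhere on $\{s=0\}$. In view of (\ref{a1}), the result is
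\begin{equation*}
2\int_D\rho s\phi^2\geq-\frac\gamma2\int_D\frac{|\nabla s|^2}{s}\phi^2-\gamma\int_D(\phi^2)'s\,s_\nu-2\gamma\int_Ds^3(\phi')^2-o(1).
\end{equation*}
We insert this in (\ref{a3}). The terms containing $|\nabla s|^2/s$ have total coefficient $1-\frac\gamma2>0$ and may be dropped. Thus
\begin{equation}\label{b1}
\int_D(\phi^2)'(\kappa-\gamma)\,s\,s_\nu-2\gamma\int_Ds^3(\phi')^2\leq8\pi\int_0^T\phi^2dt+o(1).
\end{equation}

To evaluate the first integral, we show that $(\kappa-\gamma)ss_\nu$ is a divergence. Define
\begin{equation*}
\Psi(s)=s^2+(2-\gamma)\,\sigma(s)\int_s^\infty\frac{d\tau}{1+\tau^{q-2}}.
\end{equation*}
As $\frac{1}{1+s^{q-2}}=\frac{s}{\sigma}$, we have
\begin{equation*}
\sigma\left(\frac\Psi\sigma\right)'=2s-\kappa s-(2-\gamma)s=(\gamma-\kappa)s.
\end{equation*}
Together with $\dv(\sigma\nu)=0$, this gives
\begin{equation}\label{b2}
\dv\left(\Psi(s)\nu\right)=(\gamma-\kappa)\,s\,s_\nu\qquad\text{on }\{s>0\}.
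\end{equation}
The function $\Psi(s)/s$ is smooth on $[0,\infty)$. So $\Psi(s)\nu=\frac{\Psi(s)}{s}\nabla v$ is a Lipschitz vector field on $\overline D$, and its divergence vanishes almost everywhere on $\{s=0\}$.

We claim that
\begin{equation}\label{b3}
s^2+(2-\gamma)\,s\max\{1-s,0\}\leq\Psi(s)\leq8s+3s^2.
\end{equation}
For the lower bound, note that $\int_0^\infty\frac{d\tau}{1+\tau^{k}}=\frac{\pi/k}{\sin(\pi/k)}\geq1$ for $k>1$. Hence the integral in the definition of $\Psi$ is at least $1-s$, while $\sigma\geq s$. For the upper bound, that integral is at most $2$ and $\sigma\leq2s$ when $s\leq1$. When $s\geq1$, it is at most $\frac{s^{3-q}}{q-3}$ and $\sigma\leq2s^{q-1}$.

Since $(\phi^2)'(T)=0$, integration by parts and (\ref{b2}) yield
\begin{equation*}
\int_D(\phi^2)'(\kappa-\gamma)\,s\,s_\nu=\int_D(\phi^2)''\,s\,\Psi(s)+(\phi^2)'(0)\int_{\partial B_p(\varepsilon)}\Psi(s).
\end{equation*}
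The last term is $o(1)$ by (\ref{b3}) and (\ref{a1}). So (\ref{b1}) becomes
\begin{equation}\label{b4}
\int_D\left((\phi^2)''\,\Psi(s)-2\gamma(\phi')^2s^2\right)s\leq8\pi\int_0^T\phi^2dt+o(1).
\end{equation}
By (\ref{b3}) and the assumption on $\phi$,
\begin{align*}
(\phi^2)''\,\Psi(s)-2\gamma(\phi')^2s^2
&\geq s^2\left((\phi^2)''-2\gamma(\phi')^2\right)+s\max\{1-s,0\}\,(2-\gamma)(\phi^2)''\\
&\geq s\left(s+\max\{1-s,0\}\right)W\\
&\geq sW.
\end{align*}
In conclusion,
\begin{equation}\label{b5}
\int_MW(v_q)\,|\nabla v_q|^2\leq8\pi\int_0^T\phi^2dt+o(1).
\end{equation}

It remains to let $q\to\infty$. For fixed $j>3$, (\ref{a1}) and H\"older's inequality imply
\begin{equation*}
\limsup_{q\to\infty}\|\nabla v_q\|_{L^j(M)}\leq\mathrm{Vol}(\Omega)^{1/j}.
\end{equation*}
Hence a subsequence of $v_q$ converges to a function $v$, uniformly and weakly in $W^{1,j}_{\mathrm{loc}}$ for every $j$. Letting $j\to\infty$ shows that $|\nabla v|\leq1$. Also $v(p)=0$, and $v=T$ outside $\Omega$. As $W$ is continuous and nonnegative, (\ref{key}) follows from (\ref{b5}) by weak lower semicontinuity.
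\end{proof}

To remove the topological assumptions we use the spectral splitting theorem of Antonelli, Pozzetta and Xu \cite{APX}, also proved in \cite{CMMR}. It states that a complete $n$-dimensional manifold with at least two ends which satisfies (\ref{S}) for some $\gamma<\frac4{n-1}$ is isometric to $\mathbb{R}\times N$, where $N$ is compact with nonnegative Ricci curvature.

\begin{proof}[Proof of Theorem \ref{i3}]
If $M$ is compact, all capacities vanish. Otherwise, its universal cover $\pi:\widetilde M\to M$ satisfies (\ref{S}). For a compactly supported Lipschitz function $f$ on $\widetilde M$, put
\begin{equation*}
\bar f(x)=\Big(\sum_{\pi(y)=x}f^2(y)\Big)^{1/2}.
\end{equation*}
Then $\bar f$ is Lipschitz with compact support, and $\int_M|\nabla\bar f|^2\leq\int_{\widetilde M}|\nabla f|^2$. If $f\geq1$ on $B_{\tilde p}(R)$, where $\pi(\tilde p)=p$, then $\bar f\geq1$ on $B_p(R)$. So we may assume that $M$ is simply connected. If $M$ has more than one end, then $M=\mathbb{R}\times N$ with $N$ compact, and again all capacities vanish. We may therefore assume that $M$ has one end, and use the function $v$ of Lemma \ref{L3}. Note that $v\leq r$. Set
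\begin{equation*}
m=\frac{4}{2-\gamma}>2.
\end{equation*}

(a) Given $R>0$, let $T=(2m+1)R$ and $\phi(t)=(1-t/T)^m$. Then
\begin{equation*}
(\phi^2)''=\left(4-\frac2m\right)(\phi')^2,
\end{equation*}
so Lemma \ref{L3} applies, with $W=\frac32(2-\gamma)(\phi')^2$. Since $\int_0^T\phi^2dt=R$, we conclude that
\begin{equation*}
\int_M|\nabla\phi(v)|^2\leq\frac{16\pi}{3(2-\gamma)}\,R.
\end{equation*}
The function $\phi(v)$ has compact support and is at least $\phi(R)$ on $B_p(R)$. As $\phi(R)^{-2}=\left(1+\frac1{2m}\right)^{2m}<3$, the first estimate follows.

(b) Assume now that $\gamma\leq\frac43$. For $T$ large, let
\begin{equation*}
\phi(t)=(1+t)^{-1/2}(1-t/T)^m.
\end{equation*}
Then $\phi'=-(z_1+z_2)\phi$, where $z_1=\frac1{2(1+t)}$ and $z_2=\frac m{T-t}$. We have $z_1'=-2z_1^2$ and $z_2'=z_2^2/m$. For $c\in\{0,\gamma\}$, using $4-2c\geq\frac2m$, we get
\begin{align*}
(\phi^2)''-2c(\phi')^2&=\left((4-2c)(z_1+z_2)^2+4z_1^2-\frac2mz_2^2\right)\phi^2\\
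&\geq\left(2-\frac c2\right)\frac{\phi^2}{(1+t)^2}.
\end{align*}
Since $\gamma\leq\frac43$, we have $2(2-\gamma)\geq2-\frac\gamma2$, and hence $W\geq\left(2-\frac\gamma2\right)\frac{\phi^2}{(1+t)^2}$. Lemma \ref{L3} gives
\begin{equation}\label{c1}
\int_M\left(1-\frac vT\right)^{2m}\frac{|\nabla v|^2}{(1+v)^3}\leq\frac{16\pi}{4-\gamma}\,\ln(1+T).
\end{equation}

Suppose that $\Capa(B_p(R))\geq\beta R$ for all $R\geq R_0$, and fix $\Lambda>1$. For $R_0\leq R\leq T/\Lambda^2$, consider the function equal to $1$ on $\{v\leq R\}$, to $\frac{\Lambda R/v-1}{\Lambda-1}$ on $\{R<v<\Lambda R\}$, and to $0$ elsewhere. It is admissible for $\Capa(B_p(R))$. Therefore,
\begin{equation*}
\frac\beta R\leq\left(\frac\Lambda{\Lambda-1}\right)^2\int_{\{R<v<\Lambda R\}}\frac{|\nabla v|^2}{v^4}.
\end{equation*}
Integrating in $R$ and then using (\ref{c1}), we obtain
\begin{align*}
\beta\ln\frac{T}{\Lambda^2R_0}&\leq\left(\frac\Lambda{\Lambda-1}\right)^2\int_{\{R_0<v<T/\Lambda\}}\frac{|\nabla v|^2}{v^3}\\
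&\leq\left(\frac\Lambda{\Lambda-1}\right)^{2m+2}\left(1+\frac1{R_0}\right)^3\frac{16\pi}{4-\gamma}\,\ln(1+T).
\end{align*}
Divide by $\ln T$ and let $T\to\infty$. Since $R_0$ and $\Lambda$ may be taken arbitrarily large, $\beta\leq\frac{16\pi}{4-\gamma}$. This proves the second estimate.

(c) To see that the constant is sharp, fix $a>1$ with $1-a^{-2}<\frac\gamma4$, and let $\delta>0$ be small. Choose a smooth function $f$ on $[0,\infty)$ with $f(r)=r$ near $0$, with $0\leq rf''\leq\delta$, and with $f'=a$ for large $r$. This is possible because $\int_1^\infty\frac{dr}{r}=\infty$. Consider the metric $dr^2+f^2g_{\mathbb{S}^2}$ on $\mathbb{R}^3$. Its Ricci eigenvalues are
\begin{equation*}
-\frac{2f''}{f}\qquad\text{and}\qquad-\frac{f''}{f}-\frac{(f')^2-1}{f^2}.
\end{equation*}
From $rf'-f=\int_0^r\tau f''(\tau)\,d\tau$ and $f'\geq1$, we get $(1-\delta)rf'\leq f\leq rf'$. Also $f\geq r$. Hence, for $\delta$ small,
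\begin{equation*}
\rho\geq-\left(2\delta+\frac{1-a^{-2}}{(1-\delta)^2}\right)\frac1{r^2}\geq-\frac{\gamma}{4r^2}.
\end{equation*}
On the other hand, $\Delta r\geq\frac2r$, so $\dv\left(\frac{\nabla r}{r}\right)\geq\frac1{r^2}$. This implies the Hardy inequality $\int\frac{\phi^2}{r^2}\leq4\int|\nabla\phi|^2$, and therefore (\ref{S}). For balls centered at the origin,
\begin{equation*}
\frac{\Capa(B_0(R))}{R}=\frac{4\pi}{R\int_R^\infty f^{-2}dr}\longrightarrow4\pi a^2.
\end{equation*}
Since $a^2$ can be taken arbitrarily close to $\frac4{4-\gamma}$, the proof is complete.
\end{proof}

\section{Volume estimates}

We now apply the capacity estimate to volume growth, beginning with dimension three.

\begin{proof}[Proof of Theorem \ref{i2}]
Let $f$ be a compactly supported Lipschitz function with $f\geq1$ on $B_p(R)$. By (\ref{Sob}),
\begin{equation*}
V_p(R)^{1/3}\leq\left(\int_Mf^6\right)^{1/3}\leq C_S\int_M|\nabla f|^2.
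\end{equation*}
Taking the infimum over $f$ and applying Theorem \ref{i3}, we conclude that $V_p(R)^{1/3}\leq\frac{16\pi C_S}{2-\gamma}R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{i4}]
Let $h$ now denote the second fundamental form of $\Sigma$ in $N$. Since $h$ is trace free and $N$ has nonnegative sectional curvature, the Gauss equation gives $\rho\geq-\frac23|h|^2$ on $\Sigma$. Stability gives $\int_\Sigma|h|^2\phi^2\leq\int_\Sigma|\nabla\phi|^2$. So (\ref{S}) holds with $\gamma=\frac23$, and the capacity bound follows from Theorem \ref{i3}.

Assume that $\Sigma$ is embedded and $\theta>0$. By Brendle's Sobolev inequality for minimal submanifolds in manifolds of nonnegative sectional curvature \cite{B},
\begin{equation*}
3\left(\frac{4\pi\theta}{3}\right)^{1/3}\left(\int_\Sigma f^{3/2}\right)^{2/3}\leq\int_\Sigma|\nabla f|
\end{equation*}
for all nonnegative $f\in C_0^\infty(\Sigma)$. Taking $f=\phi^4$ and using the Cauchy--Schwarz inequality, we obtain (\ref{Sob}) with $C_S=C\theta^{-2/3}$. The volume bound follows from Theorem \ref{i2}.
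\end{proof}

For $N=\mathbb{R}^4$, the Michael--Simon inequality \cite{MS} gives (\ref{Sob}) for immersed hypersurfaces as well. Combined with the estimate of Schoen, Simon and Yau \cite{SSY}, Theorem \ref{i2} thus recovers the theorem of Chodosh and Li \cite{CL1} that $\Sigma$ is flat.

We turn to higher dimensions. The examples are obtained by shortening the Euclidean metric along a line, much as in the constructions of Lee, Naber and Neumayer \cite{LNN} for scalar curvature. For $n\geq4$ a line has codimension at least three, and the curvature created in this way is absorbed by the Hardy inequality. The following statement contains Theorem \ref{i5}.

\begin{theorem}
Let $n\geq4$ and $\gamma>0$. There is a complete conformally flat metric $g$ on $\mathbb{R}^n$ which satisfies (\ref{Sob}) and
\begin{equation}\label{d0}
\int|\Ric|_g\,\phi^2\,dV_g\leq\gamma\int|\nabla\phi|_g^2\,dV_g
\end{equation}
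for all $\phi\in C_0^\infty(\mathbb{R}^n)$, and for which $V_0(R)\geq c\,e^{cR}$ for some $c>0$ and all $R\geq3$.
\end{theorem}

\begin{proof}
Write points of $\mathbb{R}^n$ as $(t,x)\in\mathbb{R}\times\mathbb{R}^{n-1}$. Norms, derivatives and integrals without a subscript refer to the Euclidean metric $g_0$. For $0<\varepsilon<1$, define
\begin{equation*}
\delta(t)=\left(1+\varepsilon^2t^2\right)^{-\frac1{2\varepsilon}},\qquad b=\left(|x|^2+\delta^2(t)\right)^{1/2},\qquad g=b^{2\varepsilon}g_0.
\end{equation*}
We have $b^\varepsilon\geq|x|^\varepsilon$ and $b^\varepsilon\geq(1+\varepsilon^2t^2)^{-1/2}$. So the proper function $|x|^{1+\varepsilon}+\sinh^{-1}(\varepsilon|t|)$ is Lipschitz with respect to $g$, and $g$ is complete.

Since $\delta\leq1$, $|(\ln\delta)'|\leq\frac12$ and $|(\ln\delta)''|\leq1$, we have $|\nabla b|\leq1$, and the Hessian of $b^2$ is bounded by a constant depending only on $n$. Hence $w=\varepsilon\ln b$ satisfies $|\nabla w|\leq\varepsilon/b$ and $|\nabla^2w|\leq C_n\varepsilon/b^2$. From the formula
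\begin{equation*}
\Ric_g=-(n-2)\left(\nabla^2w-dw\otimes dw\right)-\left(\Delta w+(n-2)|\nabla w|^2\right)g_0
\end{equation*}
it follows that
\begin{equation}\label{d1}
|\Ric|_g\leq C_n\,\varepsilon\,b^{-2-2\varepsilon}.
\end{equation}

Put $a=(n-2)\varepsilon$, so that $\int|\nabla\phi|_g^2\,dV_g=\int b^a|\nabla\phi|^2$. As $n\geq4$, the divergence in the $x$ variables satisfies
\begin{equation*}
\dv_x\left(b^{a-2}x\right)=b^{a-2}\left(n-1+(a-2)\frac{|x|^2}{b^2}\right)\geq(n-3)\,b^{a-2}\geq b^{a-2}.
\end{equation*}
Multiplying by $\phi^2$ and integrating by parts, we get $\int b^{a-2}\phi^2\leq2\int b^{a-1}|\phi||\nabla\phi|$. Therefore,
\begin{equation}\label{d2}
\int b^{a-2}\phi^2\leq4\int b^a|\nabla\phi|^2.
\end{equation}
By (\ref{d1}) and (\ref{d2}),
\begin{equation*}
\int|\Ric|_g\,\phi^2\,dV_g\leq C_n\varepsilon\int b^{a-2}\phi^2\leq4C_n\varepsilon\int|\nabla\phi|_g^2\,dV_g.
\end{equation*}
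This gives (\ref{d0}) once $\varepsilon\leq\frac{\gamma}{4C_n}$.

Next, let $S_n$ be the Sobolev constant of $g_0$. Applying the Euclidean Sobolev inequality to $b^{a/2}\phi$ and using (\ref{d2}) again, we obtain
\begin{equation*}
\left(\int|\phi|^{\frac{2n}{n-2}}\,dV_g\right)^{\frac{n-2}n}\leq S_n\int\left|\nabla\left(b^{a/2}\phi\right)\right|^2\leq(1+a)^2S_n\int|\nabla\phi|_g^2\,dV_g.
\end{equation*}
So $g$ satisfies (\ref{Sob}).

Finally, the segment from the origin to $(t,0)$ has $g$-length $\varepsilon^{-1}\sinh^{-1}(\varepsilon|t|)$. For $|x|\leq1$, the segment from $(t,0)$ to $(t,x)$ has $g$-length less than $2$. Consequently, for $R\geq3$ the ball $B_0(R)$ contains the set
\begin{equation*}
\left\{(t,x):\ |t|\leq\varepsilon^{-1}\sinh\left(\varepsilon(R-2)\right),\ \tfrac12\leq|x|\leq1\right\}.
\end{equation*}
Since $b\geq\frac12$ on this set, $V_0(R)\geq c\,e^{\varepsilon R}$ for some $c>0$.
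\end{proof}

\end{document}
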